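# MULTISTABILITY FOR ASYMMETRIC DISCRETE RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the peaks of the stationary distribution obtained by adding $k$ eigenvalues to an asymmetric time-continuous discrete random walk. There are at most $Ck$ peaks, with $C$ an absolute constant, and exactly $k$ when the added levels are clustered. For equal shifting parameters $\lambda$ and weak bias $\epsilon$, the asymptotically sharp threshold that guarantees $k$ peaks for all integration constants is $\epsilon^2=(6k-8)\lambda$. The symmetric two-step solution is bistable exactly when $\epsilon>\lambda$.

&nbsp;

Jauslin [1] carried the supersymmetric addition of eigenvalues from Fokker–Planck equations [2] to one-step master equations. He obtained bistability from the free random walk with two shifting parameters of very different sizes, and Rosu and Reyes [3] extended his analysis. Reyes, Rosu and Obregón [4] then found, from plots, that two equal shifts suffice if the walk is asymmetric. These works, and later multi-well constructions such as [5], exhibit peaks in examples. We know of no earlier count valid for an arbitrary number of steps. The nearest general result we know concerns multisolitons of the nonlinear Schrödinger equation, where Koch and Tataru [6] bound the number of bumps above a fixed height. Here every peak counts, however shallow.

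We first recall the scheme. For jump rates $\frac12(1\pm\epsilon)$, with $0\le\epsilon<1$ and $\rho=\sqrt{1-\epsilon^2}$, the master Hamiltonian is
$$(H_0f)(n)=f(n)-\tfrac{\rho}{2}\,[f(n+1)+f(n-1)].$$
At step $j$ one chooses a shift $\lambda_j>0$ and a positive solution of $H_{j-1}\phi_{j-1}=-\lambda_j\phi_{j-1}$ growing at both ends. One factorizes $H_{j-1}+\lambda_j$ by means of this solution, and exchanges the factors to get $H_j$. Put
$$\cosh\gamma_j=\frac{1+\lambda_1+\dots+\lambda_j}{\rho},\qquad v_j(n)=e^{\gamma_jn}+(-1)^{j-1}A_je^{-\gamma_jn},\tag{1}$$
where the $A_j>0$ are the integration constants. Let $W_j(n)=\det[v_l(n+i-1)]_{i,l=1}^j$ and $W_0=1$. Let $W_j[f]$ be the analogous determinant for $v_1,\dots,v_j,f$. Expanding in Vandermonde determinants shows that $W_j(n)$ is $e^{(\gamma_1+\dots+\gamma_j)n}$ times a multi-affine polynomial in $X_l=A_le^{-2\gamma_ln}$, $l\le j$, with all $2^j$ coefficients positive.

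The discrete Darboux–Crum formulas (see e.g. [7]) follow by induction from Jacobi's determinant identity. They state that $H_j$ has hopping amplitude $\frac\rho2t_n$, with $t_n=\sqrt{W_j(n)W_j(n+2)}/W_j(n+1)$. A solution $f$ for $H_0$ is carried to $W_j[f](n)/\sqrt{W_j(n)W_j(n+1)}$, and $\phi_j$ is the image of $v_{j+1}$. After $k$ steps, the forward and backward rates are
$$g_n=\frac\rho2\,\frac{W_{k-1}(n+2)\,W_k(n)}{W_{k-1}(n+1)\,W_k(n+1)},\qquad r_n=\frac\rho2\,\frac{W_{k-1}(n)\,W_k(n+1)}{W_{k-1}(n+1)\,W_k(n)},\tag{2}$$
and the stationary state is
$$P_k(n)\propto\frac{1}{t_n\,\phi_{k-1}(n)\,\phi_{k-1}(n+1)}=\frac{W_{k-1}(n+1)^2}{W_k(n)\,W_k(n+1)},\tag{3}$$
with $t_n$ taken from $H_{k-1}$. Writing $\gamma=\gamma_k$, the functions $h(n,z)=W_k[z^{\,\cdot}](n)/W_{k-1}(n+1)$ satisfy
$$g_n[h(n)-h(n+1)]+r_n[h(n)-h(n-1)]=E(z)h(n),\qquad E(z)=\rho\cosh\gamma-\tfrac\rho2(z+z^{-1}).\tag{4}$$
For $z\ne0,e^{\pm\gamma_j}$, the ratio $h(n+1,z)/h(n,z)$ tends to $ze^{\pm\gamma}$ as $n\to\pm\infty$.

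The case treated in [4] is $k=2$, $A_1=A_2=1$, with $t_n$ in (3) replaced by $1$. We keep $t_n$, so that $H_2$ is the exact partner of $H_1$.

The $k$ added levels of $H_k$ lie in $[0,S]$ and its continuous spectrum begins at $\Lambda$, where
$$S=\lambda_2+\dots+\lambda_k,\qquad \Lambda=1-\rho+\lambda_1+\dots+\lambda_k,\qquad \frac S\Lambda=\frac{\cosh\gamma-\cosh\gamma_1}{\cosh\gamma-1}.$$
Let $Z$ denote the number of sign changes of a sequence, zeros being deleted, and let $\Delta$ be the forward difference. The number of peaks of $P_k$ is $\frac12(Z(\Delta P_k)+1)$, so a flat top counts once. The results of this note are the following.

**Theorem 1.** *There is an absolute constant $C$ such that $P_k$ has at most $Ck$ peaks, for all $k$, $\epsilon$, $\lambda_j$ and $A_j$.*

**Theorem 2.** *Let $k\ge2$.*

*(a) If $S<\Lambda/4$, then $P_k$ has at most $k$ peaks, for all $A_j$.*

*(b) If $S<\Lambda/(2+2e^{3\gamma})$, then $P_k$ has exactly $k$ peaks, for all $A_j$.*

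*(c) If $S>\frac14\Lambda\cosh^2(\gamma_1/2)$, then $P_k$ has fewer than $k$ peaks for some $A_j$.*

**Theorem 3.** *$P_2$ has at most two peaks. For $A_1=A_2=1$ it has two if and only if*
$$(1+\lambda_1)(1+\lambda_1-2\lambda_2)>1-\epsilon^2 .$$
*For $\lambda_1=\lambda_2=\lambda$ this condition is $\epsilon>\lambda$.*

By Theorem 2(b), the linear order in Theorem 1 cannot be improved. For equal shifts one has $S=(k-1)\lambda$ and $\Lambda=1-\rho+k\lambda$. Hence any nonzero asymmetry gives exactly $k$ peaks once $\lambda$ is small enough.

The bounds in (b) and (c) both tend to $\Lambda/4$ as $\gamma\to0$, and $1-\rho=\epsilon^2/(1+\rho)$. So for each $\delta>0$, when $\epsilon$ and $k\lambda$ are small in terms of $\delta$ alone,
$$\begin{aligned}\epsilon^2>(1+\delta)(6k-8)\lambda\ &\Longrightarrow\ k\text{ peaks for all }A_j,\\ \epsilon^2<(1-\delta)(6k-8)\lambda\ &\Longrightarrow\ \text{fewer peaks for some }A_j.\end{aligned}\tag{5}$$

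The idea of the proofs is to encode the walk at each site by one bounded analytic function. We use two known devices. The first writes a birth–death generator through the square of a discrete-time walk, whose drifts are Schur parameters (the Szegő–Geronimus correspondence, see [8]). The second is Marchenko's gluing of the two half-line functions of a reflectionless operator [9,10]. What we need from them is derived in Lemma 1. Set
$$a=\tanh\frac\gamma4,\qquad b=\tanh\frac\gamma2=\frac{2a}{1+a^2},\qquad B_c(\zeta)=\frac{\zeta-c}{1-c\zeta},\qquad\cos\theta=\frac{\tanh(\gamma_1/2)}{b}.$$

**Lemma 1.** *There are numbers $\beta_m=bu_m$, $m\in\mathbb Z$, and nonconstant finite Blaschke products $F_m$ with real coefficients, with the following properties.*

*(i) $u_m\to\mp1$ as $m\to\pm\infty$, and*
$$\frac{P_k(n+1)}{P_k(n)}=\frac{(1+\beta_{2n})(1+\beta_{2n+1})}{(1-\beta_{2n+1})(1-\beta_{2n+2})},\qquad \sum_m\log\frac{1-\beta_m^2}{1-b^2}\le2k\gamma.\tag{6}$$

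*(ii) $F_m(a)=u_m$ and $F_m(-a)=u_{m-1}$. With $f_m=B_{-a}F_m$,*
$$B_aF_{m+1}=\frac{f_m-\beta_m}{1-\beta_mf_m}.\tag{7}$$

*(iii) The argument of $f_m$ increases by at most $2\pi$ along the arc $I=\{e^{it}:\theta<t<\pi-\theta\}$.*

*Proof.* Rescale time so that $E(-1)=4$. The Vandermonde expansion shows that $\chi_n=(-1)^{n+k}h(n,-1)$ is positive. Define
$$p_{2n+1}=\frac{\chi_n}{\chi_n+\chi_{n+1}},\qquad p_{2n}=\frac{g_n}{4p_{2n+1}},\qquad q_m=1-p_m,\qquad\beta_m=p_m-q_m .$$
Equation (4) at $z=-1$ says that $r_n=4q_{2n}q_{2n-1}$, so $|\beta_m|<1$. Detailed balance gives the first formula in (6). Since $\chi_{n+1}/\chi_n\to e^{\pm\gamma}$ and $g_n\to(1\mp b)^2$, we have $\beta_m\to\mp b$.

By (2),
$$(1+\beta_{2n})(1-\beta_{2n+1}^2)(1-\beta_{2n+2})=g_nr_{n+1}=(1-b^2)^2\,\frac{W_k(n)W_k(n+2)}{W_k(n+1)^2}.$$
The product over $n$ telescopes, and shows that the sum in (6) equals $2\sum_j\gamma_j-\gamma$. This is a sum rule of Case type [11].

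Now parametrize
$$\xi=y^2=\frac{B_a(\zeta)}{B_{-a}(\zeta)},\qquad z=\frac{(\zeta-a)(1-a\zeta)}{(\zeta+a)(1+a\zeta)},\qquad x=\frac{y+y^{-1}}2 .$$
Then $x^2=1-E(z)/4$. Put $\eta_{2n}=h(n,z)$ and $x\eta_{2n+1}=p_{2n+1}\eta_{2n+2}+q_{2n+1}\eta_{2n}$. By (4), the relation $p_m\eta_{m+1}+q_m\eta_{m-1}=x\eta_m$ holds for every $m$. The function
$$f_m=\frac{y\eta_{m-1}-\eta_m}{y(\eta_{m-1}-y\eta_m)}$$
is rational in $\zeta$ with real coefficients, because $xy$ and $x/y$ are. Substitution gives
$$\xi f_{m+1}=\frac{f_m-\beta_m}{1-\beta_mf_m}.\tag{8}$$

For generic $\zeta$, the limits of $h(n+1,z)/h(n,z)$ and of $\beta_m$ give
$$\frac{\eta_m}{y\,\eta_{m-1}}\to e^{\pm\gamma/2}\,\frac{1-a\zeta}{1+a\zeta},\qquad\text{hence}\qquad f_m\to\mp B_{-a}\quad(m\to\pm\infty).$$
Also
$$1-|\xi|^2=\frac{4a(1-a^2)(1-|\zeta|^2)\,\mathrm{Re}\,\zeta}{|(\zeta+a)(1-a\zeta)|^2}.\tag{9}$$
Let $|\zeta|<1$. If $\mathrm{Re}\,\zeta>0$, then $|\xi|<1$, and iterating (8) backwards from $+\infty$ gives $|f_m|\le1$. If $\mathrm{Re}\,\zeta<0$, then $|\xi|>1$, and iterating forwards from $-\infty$ gives the same bound. So $|f_m|\le1$ in the disc, and by (8) also $|\xi f_m|\le1$. In particular $f_m(-a)=0$.

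On $\zeta=e^{it}$ we have
$$z=\frac{1-b\cos t}{1+b\cos t},\qquad \xi=\frac{1+i\sinh(\gamma/2)\sin t}{1-i\sinh(\gamma/2)\sin t}.$$
There $\eta_m/\eta_{m-1}$ is real and $|y|=1$, so $|f_m|=1$. Thus $F_m=f_m/B_{-a}$ is a finite Blaschke product, and (8) becomes (7). Evaluating (7) at $\pm a$ gives the rest of (ii). If one $F_m$ were a constant $\pm1$, then by (ii) all would equal that constant, contradicting (i).

Finally, $t\to\pi-t$ fixes $\xi$ and inverts $z$. For $\theta<t<\pi/2$ we have $e^{-\gamma_1}<z<1$. The solutions $h(\cdot,z)$ and $h(\cdot,1/z)$ then have different growth rates, so they are not proportional. Hence $f_m(e^{it})\neq f_m(e^{i(\pi-t)})$. The increase of $\arg f_m$ between these two points starts from $0$ at $t=\pi/2$ and never reaches $2\pi$. This proves (iii). ∎

By (6), if $\Delta P_k(n)\neq0$, then one of $u_{2n},u_{2n+1},u_{2n+2}$ has the same sign. Therefore
$$Z(\Delta P_k)\le Z(u).\tag{10}$$
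Conversely, if these three terms share a sign, then $\Delta P_k(n)$ has it too. So equality holds in (10) when every maximal run of positive or of negative terms of $u$ has length at least four. To control the runs, put
$$\kappa_m=\frac{u_m-u_{m-1}}{b\,(1-u_mu_{m-1})}.$$

**Lemma 2.** *We have $|\kappa_m|\le1$. Unless $u$ is monotone,*
$$|\operatorname{artanh}\kappa_{m+1}-\operatorname{artanh}\kappa_m|\le\gamma .$$
*If $S<\Lambda/4$, then $u_{m-1}u_m\le0$ implies $|\kappa_m|\ge1-4S/\Lambda$, and $u_m=0$ implies $u_{m-1}u_{m+1}<0$.*

*Proof.* The function $K=(F_m-u_m)/[(1-u_mF_m)B_a]$ is bounded by $1$ in the disc, and $K(-a)=\kappa_m$. Differentiating (7) at $a$ gives
$$(1-\beta_m^2)\,u_{m+1}=(1-b^2)u_m+b(1-u_m^2)K(a),$$
which is equivalent to
$$K(a)=\frac{\kappa_{m+1}+\beta_m}{1+\beta_m\kappa_{m+1}}.$$
If some $\kappa_m=\pm1$, it follows that all $\kappa_m$ are equal, and $u$ is monotone. Otherwise the Schwarz–Pick lemma gives $|\operatorname{artanh}K(a)-\operatorname{artanh}K(-a)|\le\gamma/2$. Since also $|\operatorname{artanh}\beta_m|\le\gamma/2$, the first claim follows.

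Let $\omega(\zeta)$ be the harmonic measure of $I\cup\bar I$ at $\zeta$. A Blaschke factor with zero $\zeta_j$ gains argument $2\pi\omega(\zeta_j)$ on $I\cup\bar I$. By (iii), the zeros of $f_m$ therefore satisfy $\sum_j\omega(\zeta_j)\le2$. For real $s$,
$$1-\omega(s)=\frac2\pi\arctan\Big(\frac{1+s^2}{1-s^2}\tan\theta\Big).$$
Thus $\omega\ge1-2\vartheta/\pi$ on $[-a,a]$, where $\tan\vartheta=\cosh(\gamma/2)\tan\theta$. This relation simplifies to $\sin^2\vartheta=S/\Lambda$, so the hypothesis says $\vartheta<\pi/6$.

If $u_{m-1}u_m\le0$, then $F_m=B_cG$ with $c\in[-a,a]$ and $G$ a Blaschke product. The zeros $-a$ and $c$ of $f_m$ contribute at least $2-4\vartheta/\pi$ to the sum. Hence $\Gamma=G(I\cup\bar I)$ has length at most $8\vartheta$.

Suppose $G$ is not constant. By the maximum principle (Löwner's lemma), the harmonic measure of $\Gamma$ at $G(s)$ is at least $\omega(s)$. Among sets of given length, the arc nearest to the point has the largest harmonic measure. So for $s\in[-a,a]$,
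$$\frac2\pi\arctan\Big(\frac{1+|G(s)|}{1-|G(s)|}\tan2\vartheta\Big)\ge1-\frac{2\vartheta}\pi .$$
This gives
$$|G(s)|\ge\frac{\cos3\vartheta}{\cos\vartheta}=1-\frac{4S}\Lambda=:\mu>0,$$
which also holds if $G$ is constant. In particular $G$ has one sign on $[-a,a]$.

The numbers $\alpha=B_c(a)$ and $\alpha'=-B_c(-a)$ are nonnegative, and $(\alpha+\alpha')/(1+\alpha\alpha')=b$. Therefore
$$b|\kappa_m|\ge\frac{\mu(\alpha+\alpha')}{1+\mu^2\alpha\alpha'}\ge\mu b.$$
If $u_m=0$, take $c=a$. Then $u_{m-1}=-bG(-a)$, while (7) gives $u_{m+1}=bG(a)$. These have opposite signs. ∎

*Proof of Theorem 2.* The set of parameters $(\gamma_j,A_j)$ with $S<\Lambda/4$ is connected. The $u_m$ depend continuously on the parameters and approach their limits locally uniformly. By Lemma 2, a vanishing term always lies between terms of opposite signs. Hence $Z(u)$ is constant on this set.

The hypothesis of (b) is equivalent to $\operatorname{artanh}\mu>3\gamma/2$. Let $u_m,\dots,u_{m'-1}$ be a maximal finite run of one sign. Then $\kappa_m$ and $\kappa_{m'}$ have opposite signs and moduli at least $\mu$. Lemma 2 gives $\gamma(m'-m)>3\gamma$, so the run has length at least four, and $Z(\Delta P_k)=Z(u)$. By (10), parts (a) and (b) will follow once we find one parameter point satisfying (b) with $Z(\Delta P_k)=2k-1$.

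The ratio $P_k(n+1)/P_k(n)$ is a continuous function of $(X_1,\dots,X_k)$ on the compact cube $[0,\infty]^k$, because the coefficients of the $W_j$ are positive. Take $A_j=e^{2\gamma_jn_j}$ with $n_k\ll n_1\ll\dots\ll n_{k-1}$. As the separations grow, the ratio is uniformly approximated by its values on edges of the cube, where all the $v_l$ but one are pure exponentials.

Near $n_k$ the limiting profile is $1/[\cosh\gamma x\,\cosh\gamma(x+1)]$, with $x=n+\text{const}$. It contributes one sign change. Near $n_j$, for $j<k$, the profile is
$$\Pi_j(x)=\frac{e^{-2\gamma x}\cosh^2[\gamma_j(x+\frac12)+D_j]}{\cosh\gamma_jx\,\cosh\gamma_j(x+1)},\qquad\tanh D_j=\frac{\tanh(\gamma_j/2)}b .$$
The equation $\Pi_j(x+1)=\Pi_j(x)$ is cubic in $e^{2\gamma_jx}$, and $\Pi_j$ decreases at both ends. So this profile contributes at most two sign changes.

Choose the fractional parts of the $n_j$ so that no limiting ratio equals $1$ at a lattice point. For large separations, $Z(\Delta P_k)$ is then the sum of the contributions. Now take all $\gamma_j$ close to $\gamma$, so that (b) holds and the $D_j$ are large. In the long range $-D_j/\gamma\ll x\ll0$, the ratio $\Pi_j(x+1)/\Pi_j(x)$ is close to $e^{2\gamma}>1$. Each $j<k$ then contributes exactly two sign changes, and the total is $2k-1$.

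For (c), we have $\sin^2\theta=S/[\Lambda\cosh^2(\gamma_1/2)]>\frac14$. Moreover $\tanh D_1=\cos\theta$, $D_1\ge\gamma_1/2$, and $\gamma_1\le\gamma\cos\theta$ by concavity of $\tanh$. Using $\tanh s-\tanh s'\le2\tanh\frac{s-s'}2$ for $s\ge s'$, and concavity once more,
$$(\log\Pi_1)'\le-2\gamma+4\gamma_1\tanh\frac{D_1}2\le-2\gamma+\frac{4\gamma\cos^2\theta}{1+\sin\theta}=2\gamma(1-2\sin\theta)<0 .$$
So $\Pi_1$ contributes nothing, and well separated $n_j$ give $Z(\Delta P_k)\le2k-3$. ∎

Without clustering, $u$ can be extremely small on long stretches, and might oscillate rapidly there. The next proof shows that the smaller $u$ is, the longer the stretch must be, while the sum rule limits the total length. It combines Rolle's theorem with propagation of smallness, as is classical in counting zeros of analytic functions.

*Proof of Theorem 1.* By (10) it suffices to bound $Z(u)$. Call $m$ a *crossing* if $u_m\ne0$ and the next nonzero term has the opposite sign. There are $Z(u)$ crossings, the signs of $u$ at them alternate, and $u_mu_{m+1}\le0$ at each. Every term of the sum in (6) is at least $b^2(1-u_m^2)>0$.

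Suppose first that $a\ge10^{-7}$. At a crossing, $|\kappa_{m+1}|\le1$ forces one of $|u_m|,|u_{m+1}|$ to be at most $a$. The corresponding term in (6) is at least $\log(1+4\sinh^2\frac\gamma4)$. Hence
$$Z(u)\le\frac{4k\gamma}{\log(1+4\sinh^2\frac\gamma4)},$$
and the coefficient of $k$ is bounded in this range of $\gamma$.

From now on $a<10^{-7}$. Work in the disc algebra on $|\zeta|\le\frac12$, with the supremum norm. Equation (7) reads $F_{m+1}=T(F_m)$, where
$$T(F)-F=\frac{(B_{-a}-B_a)F-\beta+\beta B_aB_{-a}F^2}{B_a(1-\beta B_{-a}F)},\qquad\beta=bF(a).$$
The numerator vanishes at $\zeta=a$, so $T$ is a holomorphic map near the ball $\|F\|\le2$. Estimating on $|\zeta|=\frac12$ gives, on this ball,
$$\|T(F)-F\|\le20a\|F\|.\tag{11}$$
Put $d_m=\log(2/\|F_m\|)\ge\log2$. By (11), $|d_{m+1}-d_m|\le25a$.

*Step 1: high differences are small.* We claim that
$$|\Delta^Nu_m|\le2\,(40aN/d_m)^N\qquad\text{if }20aN<d_m.\tag{12}$$
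Let $\nu=d_m/N$, $\Phi_0(F)=F(a)$ and $\Phi_{j+1}=\Phi_j\circ T-\Phi_j$. Then $\Delta^Nu_m=\Phi_N(F_m)$. Let $M_j$ be the supremum of $|\Phi_j|$ on the ball of radius $2e^{-j\nu}$, so that $M_0=2$.

If $\|F\|\le2e^{-(j+1)\nu}$ and $|s|<\nu/(20a)$, then by (11) the point $F+s(T(F)-F)$ lies in the ball of radius $2e^{-j\nu}$. The Schwarz lemma in $s$, applied at $s=1$, gives $M_{j+1}\le40aM_j/\nu$. Since $\|F_m\|=2e^{-N\nu}$, (12) follows.

*Step 2: a window holds few crossings.* Fix $m_0$ and put
$$d=d_{m_0},\qquad L=\lfloor d/(600a)\rfloor\ge d/(1200a),\qquad N=\lceil100d\rceil.$$
On the window $J=[m_0,m_0+L]$ we have $d_m\ge d/2$. We claim that $J$ contains at most $N$ crossings.

Suppose not. Then $u$ alternates in sign at $N+1$ points of $J$. Any given point of $J$ with $u_m\ne0$ can be included in such a set, by exchanging it for one of the points. All terms of the $N$-th divided difference on this set have the same sign, so its modulus is at least $|u_m|/L^N$. On the other hand, a divided difference at integer nodes is a convex combination of the numbers $\Delta^Nu_i/N!$ with $[i,i+N]\subset J$, as one sees by inserting the missing nodes one at a time. By (12) and $N!\ge(N/e)^N$,
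$$\max_J|u|\le2\,(80eaL/d)^N\le2e^{-N}\le2e^{-100d}.$$

Let $\tau=1/720000$. On the disc $|\zeta-2\tau|\le\tau$, (9) gives $1-|\xi|\ge a/(6\tau)$. By (8), $|f_m|\le|\beta_m|+|\xi||f_{m+1}|$. Iterating across $J$, we get on this disc
$$|f_{m_0}|\le e^{-aL/(6\tau)}+\frac{6\tau}a\cdot4ae^{-100d}\le2e^{-100d}.$$
Apply the three circles theorem in the variable $B_{2\tau}(\zeta)$, with radii $\tau/2$, $0.6$ and $1$. The middle disc contains $|\zeta|\le\frac12$, and the exponent is $\log(1/0.6)/\log(2/\tau)>0.03$. Thus $\|f_{m_0}\|\le2e^{-3d}$, and
$$2e^{-d}=\|F_{m_0}\|\le5e^{-3d}.$$
This contradicts $d\ge\log2$. So $J$ contains at most $N\le1.3\cdot10^5\,aL$ crossings.

*Step 3: summation.* Start a window at the first crossing, the next window at the first crossing not yet covered, and so on. The windows are disjoint and cover all crossings. In each one, $|u_{m_0}|\le|\Delta u_{m_0}|$, and (11) gives $|\Delta u_m|\le40ae^{-d/2}$. Hence throughout the window
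$$|u_m|\le40a(L+1)e^{-d/2}\le\tfrac2{15}\,d\,e^{-d/2}<\tfrac12 .$$
By (6), at most $8k\gamma/(3b^2)$ indices satisfy $|u_m|\le\frac12$. This bounds the total length of the windows. Since $a\gamma/b^2\le2$, Step 2 gives $Z(u)\le10^6k$. ∎

*Proof of Theorem 3.* Write $W_1(n)\propto w_n=\cosh(\gamma_1n+\text{const})$ and $\sigma=\sinh\gamma_1$. The equation for $\phi=\phi_1$ is
$$t_n\phi(n+1)+t_{n-1}\phi(n-1)=2e_n\phi(n),$$
where
$$e_n=\cosh\gamma_2-\frac{\sigma^2}{2w_nw_{n+1}}>0,\qquad t_{n-1}^2=1+\frac{\sigma^2}{w_n^2}.$$
Put $x_n=t_n\phi(n+1)/\phi(n)$. By (3), $P_2(n)-P_2(n-1)$ has the sign of $e_n-x_n$. Moreover
$$x_n-e_n=\frac{Q_n}{e_{n-1}}+t_{n-1}^2\Big(\frac1{e_{n-1}}-\frac1{x_{n-1}}\Big),\qquad Q_n=e_ne_{n-1}-t_{n-1}^2 .$$
So $P_2$ can start to increase only where $Q_n<0$, and can start to decrease only where $Q_n>0$. With $w=w_n^2$,
$$w(w+\sigma^2)\,Q_n=w^2\sinh^2\gamma_2+\sigma^2(\cosh^2\gamma_2-\cosh\gamma_1\cosh\gamma_2-2)\,w-\tfrac34\sigma^4 .$$
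This quadratic has exactly one positive root, so the $n$ with $Q_n<0$ form an interval, possibly empty. Hence $P_2$ has at most one trough and at most two peaks.

For $A_1=A_2=1$, the distribution $P_2$ is symmetric about $n=-1$, and (3) gives
$$\frac{P_2(0)}{P_2(-1)}=\frac{(1+\lambda_1)^2}{1-\epsilon^2+2\lambda_2(1+\lambda_1)}.$$
If this ratio exceeds $1$, the centre is a trough and there are two peaks. If it is less than $1$, the centre is a peak, so by symmetry the number of peaks is odd and equals one. If the ratio equals $1$ and there were two peaks, a small increase of $\lambda_2$ would produce three, which is impossible. ∎

The constant in Theorem 1 does not depend on $\gamma$, so the bound survives the diffusion limit. Put $\gamma_j=\ell\,\tilde\gamma_j$ and $n=x/\ell$, and let $\ell\to0$. The rescaled $W_j$ converge to Wronskians, and strict local maxima persist under this convergence. Thus the ground state of any reflectionless Schrödinger operator with $k$ bound states has at most $Ck$ local maxima.

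Two questions remain open. Our value of $C$ is large, and we have proved the bound $k$ itself only for $k\le2$ and for $S<\Lambda/4$. Also, the bounds in Theorem 2(b) and (c) meet only as $\gamma\to0$.

These thresholds can be read in terms of the application proposed in [4], carriers hopping along a chain of spacing $\ell$ in a field $\mathcal E$ at temperature $\Theta$. There $\epsilon=\tanh(e\mathcal E\ell/2k_B\Theta)$. With two equal shifts $\lambda<1$, the symmetric solution is bistable exactly when $e\mathcal E\ell>2k_B\Theta\operatorname{artanh}\lambda$. With $k$ equal shifts and $k\lambda$ small, (5) shows that the weak field needed to guarantee $k$ peaks is asymptotically $e\mathcal E\ell=2k_B\Theta\sqrt{(6k-8)\lambda}$.
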